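\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}

\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\rk}{\operatorname{rank}}
\allowdisplaybreaks

\begin{document}

\title{Multiparty Data Exchange and GHZ Distillation from Stabilizer States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several parties holding copies of a stabilizer state wish to convert them
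into GHZ states by local operations and classical communication. The
optimal rate was found recently for products of Bell pairs and GHZ states.
We determine it for almost all graph states and, up to an additive
constant, for typical stabilizer states. Our protocol runs the recursive
data exchange of Tyagi and Watanabe coherently in the Bell basis of two
copies, and our converse rests on a Brascamp--Lieb inequality on the
stabilizer group. Every connected graph state on $m$ vertices yields rate
at least $m/(2m-2)$. A polynomial-time test decides whether this rate is
optimal, and almost all graphs pass it. For a random stabilizer state with
$N_i$ qubits at party $i$, the rate is within $O(m)$ of
$\min\{\min_i N_i,\ \sum_iN_i/(2m-2)\}$. For an arbitrary stabilizer state
our bounds differ by a factor of at most two. We solve the reverse problem
completely: one single-letter formula gives the GHZ cost, the regularized
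relative entropy of entanglement and the regularized geometric measure of
every stabilizer state.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A GHZ distillation protocol lets $m$ parties turn copies of a shared state
into copies of $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ using local
operations and classical communication (LOCC). For two parties and a pure
state, the optimal rate is the entropy of entanglement. For more parties,
finding it is a basic open problem that goes back to \cite{BPRST,SVW}.
It is open even for stabilizer states, a class which contains graph states,
cluster states and the basis states of the standard quantum codes. The
yield of a stabilizer state under local unitaries was computed in
\cite{BFG}, and it is typically very small \cite{SL}. The LOCC rate was
found only recently for networks of Bell pairs \cite{Sun,SE,IRT} and of
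independent GHZ states \cite{Sun}. By \cite{BFG}, such networks account for
all stabilizer states of three parties. With more parties, a stabilizer
state need not be a network of this kind.

One general method is to distill Bell pairs between a root and each other
party and then fuse them \cite{SME,SW2}. On a graph state with one qubit
per party this gives rate at most $1/(m-1)$, whereas the entanglement across
cuts only bounds the rate by $1$. A better method is to fix local bases and
run a protocol for omniscience coherently \cite{VC,SW1}. This achieves the
secret key capacity of the measurement outcomes. It leaves open which bases
to use, on how many copies, and whether any choice is optimal.

In this paper we answer these questions for most stabilizer states. Let
$S(A)$ be the entropy of the parties in $A$. We show that every stabilizer
state yields exact GHZ states at rate
\begin{equation}
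R_-=\min_{\sigma}\frac{1}{2(|\sigma|-1)}\sum_{A\in\sigma}S(A),
\label{e:Rminus}
\end{equation}
where $\sigma$ ranges over partitions of the parties into at least two
parts. This is at least half of the minimum entanglement across a cut,
however many parties there are. For every connected graph state it equals
$m/(2m-2)$. We characterize the graph states for which this rate is
optimal. They include almost all graphs and all rings with $m\ge4$; the
rate of the five-qubit ring, for instance, is $5/8$. For these states the
protocol loses only a bounded number of GHZ states against any protocol
with any fixed error below one. For random stabilizer states, $R_-$ is
optimal up to an additive term that does not grow with the number of qubits.

The method also settles the reverse problem of preparing a stabilizer state
from GHZ states. We show that the optimal cost is half the noncommutative
rank of the local commutation forms of the stabilizer group. The same
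number is the regularized relative entropy of entanglement and the
regularized geometric measure. These two measures coincide on stabilizer
states \cite{HMMOV}. They had been evaluated for special families, notably
many two-colorable graph states \cite{MMV} and the basis states of CSS codes
\cite{DZ}. For the five-qubit ring, the cut bound is $2$ and the single-copy
upper bound of \cite{CJ} is about $2.9275$. We find that the regularized
value is $5/2$.

Our hashing step is a linear form of the recursive data exchange protocol (RDE) of Tyagi
and Watanabe \cite{TW}. There, parties broadcast hashes in the order of
their entropies, and a group whose members have recovered each other's data
continues as one party. This merging is why RDE stops at the value of an
optimal partition without being told the partition. We apply this step to
the source obtained by writing two copies of the state in local Bell
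bases. Its entropies are the quantum entropies plus an additive function,
so the partition value reached by RDE is exactly $2R_-$.

We do not determine the distillation rate of every stabilizer state. Our
general upper and lower bounds can differ, by a factor of at most two. We
exhibit one obstacle by solving a four-party example in which the upper
bound is not tight. In it, two parties attain local omniscience but still
cannot make the joint measurement available to a single laboratory.

Several other ingredients come from earlier work. The partition formula for
the secret key capacity is due to \cite{CN,CZ}. The rule that a party of
largest rank should speak appears in coded data exchange \cite{SSBE}, and
we reduce the field size as in \cite{KM}. Exact keys for linear sources were
obtained in \cite{Chan}, and exact keys were converted to exact GHZ states in
\cite{Sun}. Bell measurements on two copies were used to learn stabilizer
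states in \cite{Mon}, and a related device shows that the geometric measure
is not additive \cite{ZCH}. Our converse compares the state with a product
state, as in \cite{TW2} and, in the quantum setting, \cite{Sun,SE}. Those
two papers evaluate the comparison on networks by Finner's inequality; we
use the Brascamp--Lieb inequality for finite groups \cite{Christ}. The new
contributions are the choice of bases, the evaluation of the comparison for
all stabilizer states, and the resulting optimal rates.

Section~\ref{s:problem} sets up the problem. Section~\ref{s:ideal} presents
the protocol in an idealized classical form, with examples.
Section~\ref{s:full} gives the actual protocol and the results on
distillation, and Section~\ref{s:cost} treats preparation. Proofs are
collected in Section~\ref{s:proofs}.

{\em Notations.} The set of parties is $\cM=\{1,\ldots,m\}$, $m\ge2$. The
set of its partitions with at least two parts is $\Sigma$, and $\sigma_f$
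is the partition into singletons. Logarithms are binary, and dimensions and
ranks are over $\F_2$ unless another field is named. All stabilizer states
are pure states of qubits. Table~\ref{t:notation} lists the recurring
symbols.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$N_i$, $N_A$, $N$ & Number of qubits of party $i$, of the set $A$, of $\cM$\\
$V_i$, $\omega_i$ & The space $\F_2^{2N_i}$ of Pauli labels and its symplectic form\\
$\pi_i$, $\pi_A$ & Projection onto the coordinates of party $i$, of the set $A$\\
$L$, $L_A$ & Stabilizer space and its vectors supported on $A$\\
$I_\sigma$, $\kappa$ & Correlation across $\sigma$ and key capacity of a source\\
$D(\psi)$, $C(\psi)$ & GHZ distillation rate and conference key capacity\\
\bottomrule
\end{tabular}
\caption{Recurring symbols.}
\label{t:notation}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
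\section{GHZ distillation}\label{s:problem}

The parties share $\psi^{\otimes n}$ for a pure state $\psi$. An LOCC
protocol has finitely many rounds. In each, one party applies a local
instrument and broadcasts its outcome; both the party and the instrument may
depend on earlier broadcasts. We write $\Pi$ for the transcript.

\begin{definition}
For $0\le\ep<1$, let $D_\ep(n)$ be the largest $k$ for which some protocol
produces a state whose trace distance from $k$ GHZ states, given $\Pi$, is
at most $\ep$ on average. Let $C_\ep(n)$ be the largest $k$ for which some
protocol, followed by local measurements, produces
$K_1,\ldots,K_m\in\{0,1\}^k$ such that $(K_1,\ldots,K_m,\Pi)$ is within
variational distance $\ep$ of $(K,\ldots,K,\Pi)$, with $K$ uniform and
independent of $\Pi$. The {\em GHZ distillation rate} is
$D(\psi)=\lim_{\ep\to0}\liminf_nD_\ep(n)/n$. The {\em conference key
capacity} $C(\psi)$ is defined in the same way from $C_\ep(n)$.
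\end{definition}

Measuring GHZ states gives a key, so $D_\ep(n)\le C_\ep(n)$.

Pauli operators $P(v)$ are labeled by $v\in V=\bigoplus_iV_i$. Two of them
commute when $\omega=\sum_i\omega_i$ vanishes on their labels; here
$\omega_i(u,v)$ stands for $\omega_i(\pi_iu,\pi_iv)$. A subspace is
{\em isotropic} if the relevant form vanishes on it. We use the following
standard facts about a stabilizer state $\psi$ \cite{FCYBC,DD}.
\begin{enumerate}
\item[(F1)] There is a subspace $L=L^\perp$ of $V$, of dimension $N$, with
$\ket\psi\bra\psi=2^{-N}\sum_{v\in L}\pm P(v)$.
\item[(F2)] The marginal on $A$ is $2^{-S(A)}$ times a projector, and
$S(A)=N_A-\dim L_A$.
\item[(F3)] Maximal isotropic subspaces $\Lambda_i\subseteq V_i$ define a
{\em local Pauli basis}, the joint eigenbasis of the corresponding
operators. With suitable local labels, the amplitudes of $\psi$ in this
basis have constant modulus on a linear code
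$\cC\subseteq\bigoplus_i\F_2^{N_i}$ and vanish elsewhere. The outcome
$X=(X_1,\ldots,X_m)$ of measuring in this basis satisfies
\[
H(X_A)=N_A-\dim(L_A\cap\Lambda),\qquad\Lambda=\textstyle\bigoplus_i\Lambda_i.
\]
\end{enumerate}
The {\em graph state} with adjacency matrix $\Gamma$ has one qubit per party
and $L=\{(x,\Gamma x):x\in\F_2^m\}$. If the graph is connected, then
$S(A)\ge1$ for $\emptyset\ne A\subsetneq\cM$.

For a classical source $X$, put
\begin{equation}
I_\sigma=\sum_{A\in\sigma}H(X_A)-H(X_\cM),\qquad
\kappa=\min_{\sigma\in\Sigma}\frac{I_\sigma}{|\sigma|-1}.
\label{e:kappa}
\end{equation}
The number $\kappa$ is the secret key capacity of $X$ \cite{CN,CZ}. Among
the minimizing partitions there is one that refines all the others
\cite[Theorem 5.2]{CAEKL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distillation protocol under ideal assumptions}\label{s:ideal}

We first choose the source. The state $\psi\otimes\psi$ has stabilizer space
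$L\oplus L$. The diagonal $\Lambda_i=\{(v,v):v\in V_i\}$ is maximal
isotropic in $V_i\oplus V_i$, because $2\omega_i=0$. It defines the Bell
basis on each qubit and its copy. By (F2) and (F3), the resulting
{\em Bell source} satisfies
\begin{equation}
H(X_A)=2N_A-\dim L_A=N_A+S(A),\qquad
I_\sigma=\sum_{A\in\sigma}S(A).
\label{e:bell}
\end{equation}
Hence $\kappa=2R_-$ for this source.

Now let $X$ be uniform on any linear code $\cC$. To isolate the recursion,
we make two simplifications, both removed in the next section.
\begin{enumerate}
\item[(a)] {\em Classical data.} The parties hold their coordinates of a
uniform word of $\cC_q$, the span of $\cC$ over an extension field $\F_q$.
\item[(b)] {\em Generic hashes.} The field is large, $q=2^m$, so that hashes
can avoid all accidental linear dependencies.
\end{enumerate}
To make (b) precise, let $Y$ be the dual space of $\cC_q$, let
$Y_i\subseteq Y$ be spanned by the coordinates of party $i$, and let
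$Y_A=\sum_{i\in A}Y_i$. Let $T\subseteq Y$ be spanned by the functionals
whose values have been broadcast. The {\em residual entropy} of $A$ is
\[
h(A)=\dim_{\F_q}(Y_A+T)-\dim_{\F_q}T,
\]
and initially $h(A)=H(X_A)$. We say that $A$ {\em knows} $i$ if
$Y_i\subseteq Y_A+T$. A functional $y\in Y_i$ is {\em generic} if
$y\notin Y_A+T$ for every $A\subseteq\cM$ that does not know $i$. One exists,
since a vector space over $\F_q$ is not a union of $q$ or fewer proper
subspaces.

\begin{protocol}[Ideal linear RDE]\label{p:ideal}
Start with $T=0$. While $h(j)<h(\cM)$ for some party $j$:
\begin{enumerate}
\item select a party $i$ with the largest residual entropy $h(i)$;
\item let it broadcast the value of a generic $y\in Y_i$, and add $y$ to $T$.
\end{enumerate}
\end{protocol}

This is RDE written in terms of residual entropies. Keeping the residual
entropies of the speakers level corresponds to the constant difference rule
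of \cite{TW}. Members of a group with local omniscience have the same
residual entropy, and a broadcast by one lowers it for all. The group
therefore takes turns as a single party.

\begin{theorem}\label{t:ideal}
Protocol~\ref{p:ideal} stops after $H(X_\cM)-\lfloor\kappa\rfloor$
broadcasts. At that point $Y_j+T=Y$ for every $j$.
\end{theorem}

The proof tracks the correlation across each partition. A broadcast by $i$
lowers it only if several parts already know $i$. Merging those parts shows
that the partition had at least that much correlation to spare. Two examples
illustrate the protocol.

\begin{example}\label{ex:ring}
The five-qubit ring has $S(A)=\min\{|A|,5-|A|\}$. For four independent Bell
sources, $H(X_i)=8$, $H(X_\cM)=20$ and $\kappa=5$. The protocol makes $15$
broadcasts. Each party must hear $12$ from the others, so each speaks three
times. Five symbols remain for every eight copies of the state.
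\end{example}

\begin{example}\label{ex:four}
Let $\Phi_s$, $s\in\{0,1\}^2$, be the four Bell states, with $s_1$ the
parity of the two qubits. Consider the stabilizer state
\begin{equation}
\ket\chi=\frac18\sum_{s,x,y\in\{0,1\}^2}
\ket{\Phi_s}_{12}\,\ket{x,y}_1\ket{x,y}_2\ket{s,x}_3\ket{s,y}_4 .
\label{e:chi}
\end{equation}
In the computational basis the parties see $(u,x,y)$, $(u+s_1,x,y)$, $(s,x)$
and $(s,y)$, where $u$ is a uniform bit. Their entropies are $5,5,4,4$. The
pairs $\{1,2\}$ and $\{3,4\}$ have entropy $6$, and all other sets of two or
more parties have entropy $7$. The ratio in \eqref{e:kappa} is $7/2$ for
$\{12|3|4\}$, is $11/3$ for $\sigma_f$, and is at least $4$ otherwise. On two
copies, parties $1$ and $2$ speak twice each and then know each other's
data. The merged party and parties $3$ and $4$ speak once each, and seven
symbols remain.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
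\section{Distillation protocol: Full description}\label{s:full}

The actual protocol uses the ideal one only to decide how much each party
says. The parties then measure their hashes and nothing else, which
preserves the superposition of the remaining codewords.

\begin{protocol}[Coherent RDE]\label{p:main}
The input is $\varphi^{\otimes r}$, where $\varphi$ is a stabilizer state
with code $\cC$ in a given local Pauli basis, and $q=2^r>m$.
\begin{enumerate}
\item Simulate Protocol~\ref{p:ideal} for $\cC$. Let $b_i$ be the number of
broadcasts by party $i$.
\item Fix matrices $G_i\in\F_q^{b_i\times N_i}$ such that every $\pi_j$ is
injective on
\[
\cK=\{x\in\cC_q: G_ix_i=0\text{ for all }i\}.
\]
\item Party $i$ reads its basis labels on the $r$ copies as
$x_i\in\F_q^{N_i}$. It makes the projective measurement of $G_ix_i$ and
broadcasts the result.
\item The parties agree on a word $x^0\in\cC_q$ consistent with the
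broadcasts. Party $j$ relabels $\ket{x^0_j+\pi_jz}$ as $\ket z$, for
$z\in\cK$. Party $1$ removes the phases of the resulting state.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{t:protocol}
The matrices in Step 2 exist, and Protocol~\ref{p:main} produces at least
$r\lfloor\kappa\rfloor$ exact GHZ states with probability one. In particular,
$D(\varphi)\ge\kappa$.
\end{theorem}

The upper bound involves one more quantity. For a subspace $U\subseteq L$ and
$\sigma\in\Sigma$, define
\begin{equation}
\Delta_\sigma(U)=\dim U-\frac12\sum_{A\in\sigma}\dim\pi_AU,\qquad
\delta_\sigma=\max_{U\subseteq L}\Delta_\sigma(U),\qquad
E_\sigma=\frac N2-\delta_\sigma .
\label{e:E}
\end{equation}
We drop the subscript when $\sigma=\sigma_f$. We shall see that
$0\le E_\sigma\le\frac12\sum_{A\in\sigma}S(A)$ and that $E_\sigma$ can be
computed in polynomial time. Call $\sigma$ {\em balanced} if
$E_\sigma=\frac12\sum_{A\in\sigma}S(A)$, and put
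\begin{equation}
R_+=\min_{\sigma\in\Sigma}\frac{\sum_{A\in\sigma}S(A)-E_\sigma}{|\sigma|-1}.
\label{e:Rplus}
\end{equation}

\begin{theorem}\label{t:main}
For every stabilizer state $\psi$ there is a constant $c$ such that, for all
$n\ge1$ and $0\le\ep<1$,
\[
nR_--c\;\le\;D_\ep(n)\;\le\;C_\ep(n)\;\le\;nR_++2\log\frac1{1-\ep}.
\]
Moreover, $R_+\le2R_-$. If some minimizing partition in \eqref{e:Rminus} is
balanced, then $D(\psi)=C(\psi)=R_-=R_+$.
\end{theorem}

The next two corollaries show that the bounds meet, or nearly meet, for most
states.

\begin{corollary}\label{c:graph}
Let $\psi$ be the state of a connected graph on $m$ vertices.
\begin{enumerate}
\item[(i)] We have $D(\psi)\ge m/(2m-2)$. Also, $2r$ copies give $r$ exact
GHZ states whenever $2^r>m$.
\item[(ii)] We have $D(\psi)=m/(2m-2)$ if and only if $E=m/2$. In that case
$D_\ep(n)$ and $C_\ep(n)$ both equal $nm/(2m-2)+O(1)$ for each fixed $\ep<1$.
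\item[(iii)] The condition $E=m/2$ holds for rings with $m\ge4$, for periodic
$a\times b$ square lattices with $3\le a\le b$ and $b\ge4$, and for all but
an $O(m2^{-m/8})$ fraction of the graphs on $m$ labeled vertices.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c:random}
Let $\psi$ be a uniformly random stabilizer state with $N_i\ge1$ qubits at
party $i$. For $t>0$, with probability at least $1-2^{m+2-t}$, both $D(\psi)$
and $C(\psi)$ lie within $t$ of
\[
\rho=\min\Big\{\min_iN_i,\ \frac{N}{2(m-1)}\Big\}.
\]
\end{corollary}

A different basis on two copies gives the rate of highly symmetric states,
balanced or not. Recall that a transitive permutation group on $\cM$ is
{\em primitive} if $\sigma_f$ is the only partition in $\Sigma$ that it
preserves.

\begin{corollary}\label{c:primitive}
If a stabilizer state $\psi$ is invariant, up to local Clifford unitaries,
under a primitive group of permutations of the parties, then
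\[
D(\psi)=C(\psi)=\frac{\sum_iS(i)-E}{m-1}.
\]
\end{corollary}

One might hope that $R_+$ is always the rate. Example~\ref{ex:four} rules
this out.

\begin{proposition}\label{p:four}
The state \eqref{e:chi} has $D(\chi)=C(\chi)=7/2$ and $R_+\ge11/3$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{GHZ cost and regularized entanglement}\label{s:cost}

The quantity $E$ in the converse has an operational meaning of its own.

\begin{definition}
The {\em GHZ cost} of $\psi$ is the infimum of the rates $R$ such that
$\lfloor nR\rfloor$ GHZ states can be converted by LOCC into
$\psi^{\otimes n}$ with fidelity tending to one. The {\em geometric measure}
and the {\em relative entropy of entanglement} of $\psi$ are
\[
E_G(\psi)=-\log\max_a|\ip a\psi|^2,\qquad
E_R(\psi)=\min_\tau\big(-\bra\psi\log\tau\ket\psi\big).
\]
Here $a=a_1\otimes\cdots\otimes a_m$ ranges over unit product vectors and
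$\tau$ over fully separable states.
\end{definition}

The {\em noncommutative rank} of the forms $\omega_1,\ldots,\omega_m$
restricted to $L$ can be defined by \cite{FR}
\begin{equation}
\operatorname{ncrank}=2N-\max\{\dim U_1+\dim U_2:\
U_1,U_2\subseteq L,\ \omega_i(U_1,U_2)=0\ \forall i\}.
\label{e:ncrank}
\end{equation}
Over any finite field it can be computed in deterministic polynomial time
from the matrices of the forms \cite{IQS}.

\begin{theorem}\label{t:cost}
For every stabilizer state $\psi$, with $E$ as in \eqref{e:E}, the following
hold.
\begin{enumerate}
\item[(i)] $E_R(\psi^{\otimes n})\ge E_G(\psi^{\otimes n})\ge nE$ for all $n$,
with equalities for all even $n$.
\item[(ii)] The GHZ cost is $E$. More precisely, $2E$ GHZ states suffice to
prepare $\psi^{\otimes2}$ exactly, and any state $\eta$ prepared from $k$ GHZ
states has $\bra{\psi^{\otimes n}}\eta\ket{\psi^{\otimes n}}\le2^{k-nE}$.
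\item[(iii)] $E=\frac12\operatorname{ncrank}$.
\end{enumerate}
\end{theorem}

Both measures are subadditive, so by (i) both regularize to $E$. Treating
each part of $\sigma$ as one party gives the same statements for $E_\sigma$.
For vertex-transitive graphs, Lemma~\ref{l:transitive} below gives $E$ in
closed form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical results and proofs}\label{s:proofs}

We first study the quantity $E$, then analyze the protocols, and finally
prove the converse and its consequences.

\subsection{Properties of the stabilizer space and related quantities}

\begin{lemma}\label{l:basic}
The quantities in \eqref{e:E} have the following properties.
\begin{enumerate}
\item[(i)] $0\le E_\sigma\le\frac12\sum_{A\in\sigma}S(A)$, and every
partition into two parts is balanced.
\item[(ii)] $\delta\le\delta_\sigma$ for every $\sigma$.
\item[(iii)] $E_\sigma$ is additive under tensor products of stabilizer
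states.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_A\dim\pi_AU\ge\dim U$, we have $\delta_\sigma\le N/2$. The
subspace $U=\bigoplus_{A\in\sigma}L_A$ has
$\Delta_\sigma(U)=\frac12\sum_A\dim L_A=\frac12(N-\sum_AS(A))$. If
$\sigma=\{A,B\}$, then
$\Delta_\sigma(U)=\frac12(\dim(U\cap L_A)+\dim(U\cap L_B))$ for every $U$, so
this subspace is optimal. This proves (i). Part (ii) follows from
$\dim\pi_AU\le\sum_{i\in A}\dim\pi_iU$.

For (iii), let $U\subseteq L'\oplus L''$. Put $U'=\{v:(v,0)\in U\}$ and let
$U''$ be the projection of $U$ to $L''$. Then $\dim U=\dim U'+\dim U''$. The
space $\pi_AU$ maps onto $\pi_AU''$ with kernel containing
$\pi_AU'\oplus0$. Hence
$\Delta_\sigma(U)\le\Delta_\sigma(U')+\Delta_\sigma(U'')$, and equality holds
for direct sums.
\end{proof}

The next lemma turns a maximizer of $\Delta$ into a basis in which two copies
of the state have small support.

\begin{lemma}\label{l:pairs}
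\begin{enumerate}
\item[(i)] The maximum in \eqref{e:ncrank} is $N+2\delta$.
\item[(ii)] Some maximizer $U$ of $\Delta$ has $\pi_iU$ isotropic for all $i$.
\item[(iii)] The state $\psi^{\otimes2}$ has a local Pauli basis with
$H(X_\cM)\le2E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq L$, put $W=\bigoplus_i\pi_iU$, $\overline U=L\cap W$ and
$U^\circ=L\cap W^\perp$. The space $\overline U$ contains $U$ and has the same
projections. The space $U^\circ$ is the largest subspace of $L$ with
$\omega_i(U,U^\circ)=0$ for all $i$. As $L=L^\perp$, we have
$U^\circ=(L+W)^\perp$, and so $\dim U^\circ=N-\dim W+\dim\overline U$.
Therefore
\begin{equation}
N+2\Delta(U)\le\dim U+\dim U^\circ\le N+2\Delta(\overline U).
\label{e:sandwich}
\end{equation}
Maximizing over $U$ gives (i).

Let $U$ maximize $\Delta$, and set $U_1=U\cap U^\circ$ and $U_2=U+U^\circ$.
Then
\[
U_1\subseteq U_2,\qquad \omega_i(U_1,U_2)=0\ \ \forall i,\qquad
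\dim U_1+\dim U_2=N+2\delta.
\]
In particular, each $\pi_iU_1$ is isotropic. Since $U_2\subseteq U_1^\circ$,
\eqref{e:sandwich} shows that $\overline{U_1}$ maximizes $\Delta$. This
proves (ii).

Finally, let $Z=\{(v,v+u):v\in U_2,\ u\in U_1\}\subseteq L\oplus L$. It has
dimension $N+2\delta$. On two of its elements, the form of party $i$ equals
\[
\omega_i(v,v')+\omega_i(v+u,v'+u')=2\omega_i(v,v')=0.
\]
Thus $\pi_iZ$ lies in a maximal isotropic subspace $\Lambda_i$ of
$V_i\oplus V_i$. In the basis so defined, (F3) gives
$H(X_\cM)\le2N-\dim Z=2E$.
\end{proof}

To show that no basis does better, we use a special case of
\cite[Theorem 1.1]{Christ}. We include a short proof by the doubling method
(cf.~\cite{GN}).

\begin{lemma}\label{l:BL}
For all functions $f_i:V_i\to[0,\infty)$,
\[
\sum_{v\in L}\prod_if_i(\pi_iv)^{1/2}\le
2^{\delta}\prod_i\Big(\sum_{w\in V_i}f_i(w)\Big)^{1/2}.
\]
\end{lemma}

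\begin{proof}
For a random variable $X$ with values in $L$, put
$g(X)=H(X)-\frac12\sum_iH(\pi_iX)$. We claim that $g\le\delta$. By
compactness, we can choose a maximizer $X$ of $g$ that has the largest
entropy among all maximizers. Let $X'$ be an independent copy and $Z=X+X'$.
Then
\begin{align*}
2H(X)&=H(Z)+H(X|Z),\\
2H(\pi_iX)&=H(\pi_iZ)+H(\pi_iX|\pi_iZ)\ge H(\pi_iZ)+H(\pi_iX|Z).
\end{align*}
Hence $2g(X)\le g(Z)+\sum_z\Pr(Z=z)\,g(X|Z=z)\le g(Z)+g(X)$, and $Z$ is also
a maximizer. Consequently $H(Z)\le H(X)=H(Z|X')$, so $Z$ is independent of
$X'$. The law of $X+x'$ is thus the same for all $x'$ in the support of $X$.
It follows that $X$ is uniform on a coset of the subspace $U$ spanned by
differences of support points. Then $g(X)=\Delta(U)\le\delta$, as claimed.

Let $F$ be the left side of the inequality, and assume $F>0$. Give $X$ the
law $\prod_if_i(\pi_iv)^{1/2}/F$. Then
\[
\log F=H(X)+\frac12\sum_i\mathbb E\log f_i(\pi_iX)
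\le\delta+\frac12\sum_i\big[H(\pi_iX)+\mathbb E\log f_i(\pi_iX)\big].
\]
By Jensen's inequality, the $i$th bracket is at most $\log\sum_wf_i(w)$.
\end{proof}

\begin{lemma}\label{l:overlap}
If $a=\bigotimes_{A\in\sigma}a_A$ is a product vector across $\sigma$, then
$|\ip a{\psi^{\otimes n}}|^2\le2^{-nE_\sigma}\|a\|^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(iii) we may take $n=1$. Treating parts as parties, we
may take $\sigma=\sigma_f$ and $\|a_i\|=1$. Put
$f_i(w)=|\bra{a_i}P(w)\ket{a_i}|^2$. Expanding $\ket{a_i}\bra{a_i}$ in the
orthogonal basis of Pauli operators gives $\sum_wf_i(w)=2^{N_i}$. By (F1) and
Lemma~\ref{l:BL},
\[
|\ip a\psi|^2\le2^{-N}\sum_{v\in L}\prod_if_i(\pi_iv)^{1/2}
\le2^{-N+\delta+N/2}=2^{-E}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:transitive}
A vertex-transitive graph has $E=\min\{m/2,\ \rk\Gamma,\ \rk(\Gamma+I)\}$.
\end{lemma}

\begin{proof}
The subspaces of $L$ defined by $\Gamma x=0$ and by $\Gamma x=x$ have
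projections of dimension at most one. Together with $U=0$, they show that $E$
is at most the stated minimum.

For the other direction, note that
$\dim\pi_i(U+U')+\dim\pi_i(U\cap U')\le\dim\pi_iU+\dim\pi_iU'$. Hence
$\Delta(U+U')+\Delta(U\cap U')\ge\Delta(U)+\Delta(U')$, and the maximizers of
$\Delta$ are closed under intersection. The smallest maximizer $U_0$ is
therefore invariant under graph automorphisms, so $\pi_iU_0$ is the same
subspace of $\F_2^2$ for all $i$. By Lemma~\ref{l:pairs}(ii), this subspace
has dimension at most one. If it is zero, then $E=m/2$. It cannot be spanned
by $(0,1)$, since $x=0$ implies $\Gamma x=0$. In the remaining cases, $U_0$
lies in one of the two subspaces above and $E=m-\dim U_0$. This is at least
$\rk\Gamma$ or $\rk(\Gamma+I)$, respectively.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:ideal} and \ref{t:protocol}}

{\em Proof of Theorem~\ref{t:ideal}.} Let $k=\lfloor\kappa\rfloor$. At any
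stage, write $J_\sigma=\sum_{A\in\sigma}h(A)-h(\cM)$. We show that
\begin{equation}
J_\sigma\ge k(|\sigma|-1)\quad\text{for every partition $\sigma$ of $\cM$}
\label{e:invariant}
\end{equation}
throughout the protocol. This holds at the start, and it always holds for
the partition with one part.

Assume \eqref{e:invariant} at some stage. Suppose first that $h(i)\le k$ for
all $i$. The partition $\sigma_f$ gives $h(\cM)\le k$, and the partition
$\{\{i\},\cM\setminus\{i\}\}$ gives $h(i)\ge k$. Then $h(i)=h(\cM)$ for all
$i$, and the protocol has stopped. So any party $i$ selected to speak has
$h(i)\ge k+1$.

Its generic functional lies outside $T$, because the empty set does not know
$i$. The broadcast lowers $h(A)$ by one if $A$ knows $i$, and leaves $h(A)$
unchanged otherwise. Fix $\sigma$, and let $A_1,\ldots,A_t$ be its parts that
know $i$ before the broadcast. Then $t\ge1$, and $J_\sigma$ drops by $t-1$.

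Merge these parts into one part $B$, obtaining a partition $\sigma'$ with
$|\sigma|-t+1$ parts. Each space $Y_{A_l}+T$ contains $Y_i+T$, so before the
broadcast
\[
h(B)-h(i)\le\sum_{l=1}^t\big(h(A_l)-h(i)\big).
\]
Applying \eqref{e:invariant} to $\sigma'$, we get
\begin{align*}
J_\sigma&=J_{\sigma'}+\sum_{l=1}^th(A_l)-h(B)\\
&\ge k(|\sigma|-t)+(t-1)(k+1)=k(|\sigma|-1)+(t-1).
\end{align*}
Thus \eqref{e:invariant} survives the broadcast.

Each broadcast lowers $h(\cM)$ by one, so the protocol stops. At that point
$Y_j+T=Y$ for all $j$, and $J_\sigma=(|\sigma|-1)h(\cM)$ for all $\sigma$. By
\eqref{e:invariant}, $h(\cM)\ge k$. Since $J_\sigma$ never increases,
$h(\cM)\le\kappa$. Hence $h(\cM)=k$, which gives the number of broadcasts.
\qed

{\em Proof of Theorem~\ref{t:protocol}.} Let $d=\dim\cC$, so that
$\sum_ib_i=d-\lfloor\kappa\rfloor$. Regard the entries of the $G_i$ as
indeterminates. In a basis of $\cC$, the map
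\[
x\mapsto(x_j,G_1x_1,\ldots,G_mx_m)
\]
has a matrix whose entries are polynomials over $\F_2$. By
Theorem~\ref{t:ideal}, this matrix has rank $d$ at some point over
$\F_{2^m}$. So one of its $d\times d$ minors, say $p_j$, is a nonzero
polynomial. Each indeterminate occurs in one row only, and linearly. Hence
$\prod_jp_j$ is nonzero and has degree at most $m<q$ in each indeterminate.
It is therefore nonzero at some point over $\F_q$. That point gives the
matrices of Step 2, and $\dim_{\F_q}\cK\ge\lfloor\kappa\rfloor$.

A basis of $\F_q$ over $\F_2$ identifies $\cC^r$ with $\cC_q$. By (F3), the
amplitudes of $\varphi^{\otimes r}$ have constant modulus on $\cC_q$. After
Step 3 the state is
\[
|\cK|^{-1/2}\sum_{z\in\cK}\theta(z)\bigotimes_j\ket{x_j^0+\pi_jz},
\qquad|\theta(z)|=1,
\]
with $\theta$ determined by the transcript. The relabeling in Step 4 is a
local isometry, because $\pi_j$ is injective on $\cK$. Party $1$ then holds
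$z$ and can cancel $\theta(z)$. The result is $\log|\cK|\ge
r\lfloor\kappa\rfloor$ GHZ states.

Finally, choose $\ell$ such that $\ell\kappa$ is an integer, and apply the
protocol to $\varphi^{\otimes\ell}$. This turns $\ell r$ copies into
$\ell r\kappa$ GHZ states for every large $r$. Thus $n$ copies give
$n\kappa-O(1)$ exact GHZ states. \qed

\subsection{Proof of Theorem~\ref{t:main}}

The following lemma is a form of the product-state comparison of
\cite{TW2,Sun,SE}. Its hypothesis involves only vectors that are products
over individual parties, which matters for Proposition~\ref{p:four}.

\begin{lemma}\label{l:converse}
Let $\sigma\in\Sigma$, and let $\tau=\bigotimes_{A\in\sigma}\tau_A$ be a state
such that
\begin{equation}
|\ip a{\psi^{\otimes n}}|^2\le2^\lambda\bra a\tau\ket a
\quad\text{for all }a=a_1\otimes\cdots\otimes a_m.
\label{e:dominate}
\end{equation}
Then $C_\ep(n)\le\lambda/(|\sigma|-1)+2\log\frac1{1-\ep}$.
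\end{lemma}

\begin{proof}
Consider a protocol that produces a $k$-bit key with error $\ep$. Let
$s=|\sigma|$ and choose one party from each part. Let $P$ be the joint law of
the transcript and the keys of these $s$ parties. Let $Q$ be the same law
when the input is replaced by $\tau$.

For a fixed transcript $t$, each party has applied a sequence of local maps.
So the measurement operator of an outcome $(t,w_1,\ldots,w_s)$ is a tensor
product of $m$ positive operators, in which the factor of a party depends only
on $t$ and its own key. This has two consequences. Spectral decomposition and
\eqref{e:dominate} give $P\le2^\lambda Q$. Also, since $\tau$ is a product
state, $Q(t,w_1,\ldots,w_s)=Q(t)\prod_lQ_l(w_l|t)$.

The ideal law gives mass $P(t)2^{-k}$ to $(t,w,\ldots,w)$. Using
$\min\{\alpha,\beta\}\le\alpha^{1/s}\beta^{1-1/s}$, we obtain
\begin{align*}
1-\ep&\le\sum_{t,w}\min\{P(t,w,\ldots,w),\ P(t)2^{-k}\}\\
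&\le2^{(\lambda-(s-1)k)/s}\sum_tQ(t)^{1/s}P(t)^{1-1/s}
\sum_w\prod_{l=1}^sQ_l(w|t)^{1/s}\\
&\le2^{(\lambda-(s-1)k)/s},
\end{align*}
where the last step applies H\"older's inequality to the sum over $w$ and
then to the sum over $t$. The claim follows since $s/(s-1)\le2$.
\end{proof}

{\em Proof of Theorem~\ref{t:main}.} For the lower bound, apply the last
paragraph of the proof of Theorem~\ref{t:protocol} to
$\varphi=\psi^{\otimes2}$ in the Bell basis. By \eqref{e:bell}, its source has
$\kappa=2R_-$.

For the upper bound, fix $\sigma$ and let $\tau_A=2^{-nS(A)}M_A$ be the
marginal of $\psi^{\otimes n}$ on $A$, where $M_A$ is a projector. Replacing
each $a_A$ by $M_Aa_A$ does not change $\ip a{\psi^{\otimes n}}$. By
Lemma~\ref{l:overlap},
\[
|\ip a{\psi^{\otimes n}}|^2\le2^{-nE_\sigma}\prod_{A\in\sigma}\|M_Aa_A\|^2
=2^{\lambda}\bra a\tau\ket a,\qquad
\lambda=n\Big(\sum_{A\in\sigma}S(A)-E_\sigma\Big).
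\]
Lemma~\ref{l:converse} now gives the upper bound. By Lemma~\ref{l:basic}(i),
each term of \eqref{e:Rplus} lies between the corresponding term of
\eqref{e:Rminus} and twice that term. The two terms agree for balanced
partitions. This proves the remaining statements. \qed

\subsection{Proofs of Corollaries~\ref{c:graph}--\ref{c:primitive} and
Proposition~\ref{p:four}}

{\em Proof of Corollary~\ref{c:graph}.} Connectedness gives
$\sum_{A\in\sigma}S(A)\ge|\sigma|$, with equality for $\sigma_f$. Hence
$R_-=m/(2m-2)$, attained at $\sigma_f$. The Bell source has
$\kappa=m/(m-1)\ge1$. Part (i) follows from Theorem~\ref{t:protocol}.

If $E=m/2$, then $\sigma_f$ is balanced and Theorem~\ref{t:main} applies.
Suppose instead that $E<m/2$; then $m\ge3$ by Lemma~\ref{l:basic}(i). Take
$\ell$ pairs of copies in the Bell basis and one pair in the basis of
Lemma~\ref{l:pairs}(iii). The last pair has $H(X_i)=2$ for each $i$, so it
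contributes at least $2m-2E>m$ to $I_{\sigma_f}$. For the combined source,
\[
\frac{I_{\sigma_f}}{m-1}>(\ell+1)\frac m{m-1},\qquad
\frac{I_\sigma}{|\sigma|-1}\ge\ell\,\frac{m-1}{m-2}\quad(\sigma\ne\sigma_f).
\]
For large $\ell$ this gives $\kappa>(\ell+1)m/(m-1)$ on $2(\ell+1)$ copies.
Thus $D(\psi)>m/(2m-2)$, which proves (ii).

On a ring, a vector in the kernel of $\Gamma$ or of $\Gamma+I$ is determined
by two consecutive entries. On the periodic lattice, it is determined by two
consecutive columns of length $a$. The kernels therefore have dimension at
most $2$ and $2a$, respectively. In the stated ranges this is at most $m/2$,
and Lemma~\ref{l:transitive} gives $E=m/2$.

Now let $\Gamma$ be uniformly random. If $\delta>0$, then
Lemma~\ref{l:pairs}(ii) provides a set of $w\ge1$ vertices, a line in $V_i$
for each of them, and a subspace of $L$ of dimension
$u=\lfloor w/2\rfloor+1$ inside the sum of these lines. There are at most
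$(3m)^w$ choices of vertices and lines, and at most $4\cdot2^{u(w-u)}$
subspaces for each choice.

A fixed $u$-dimensional subspace lies in $L$ only if it prescribes $\Gamma x$
for $u$ independent vectors $x$. The alternating matrices that annihilate $u$
independent vectors form a space of dimension $\binom{m-u}2$. So this event
has probability at most $2^{\binom{m-u}2-\binom m2}=2^{-mu+u(u+1)/2}$.
Altogether,
\[
\Pr(\delta>0)\le\sum_{w=1}^m4(3m)^w\,2^{-u(m-w+(u-1)/2)}
\le4\sum_{w=1}^m\big(3m\,2^{-(m-1)/8}\big)^w,
\]
where we used $u\ge w/2$ and $m-w+(u-1)/2\ge(m-1)/4$. The last sum is
$O(m2^{-m/8})$. \qed

{\em Proof of Corollary~\ref{c:random}.} The space $L$ is a uniformly random
maximal isotropic subspace. By symmetry it contains a given nonzero vector
$v$ with probability $1/(2^N+1)\le2^{-N}$. Given $v\in L$, the quotient
$L/\langle v\rangle$ is uniform in $v^\perp/\langle v\rangle$. So $L$ contains
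a given pair of independent, $\omega$-orthogonal vectors with probability at
most $2^{1-2N}$.

If $N_A\le N/2$, then $\mathbb E|L_A|\le2$. By Markov's inequality, outside
an event of probability $2^{m+1-t}$, all such $A$ have $\dim L_A\le t$. Since
$S(A)=S(\cM\setminus A)$, we then have
\[
S(A)\ge\mu(A)-t\quad\text{for all }A,\qquad\mu(A)=\min\{N_A,N-N_A\}.
\]
If every part of $\sigma$ has at most $N/2$ qubits, then
$\sum_{A\in\sigma}\mu(A)=N$. If a part $B$ has more, then
$\sum_{A\in\sigma}\mu(A)=2(N-N_B)\ge2(|\sigma|-1)\min_iN_i$. In both cases the
sum is at least $2(|\sigma|-1)\rho$. As $|\sigma|\le2(|\sigma|-1)$, we get
$R_-\ge\rho-t$.

For the upper bound, partitions into two parts give $R_+\le\min_iN_i$. If some
$N_i\ge N/2$, then $\rho=\min_iN_i$ and we are done. Otherwise $m\ge3$.
Starting from $\sigma_f$, merge the two parts with the fewest qubits until
three remain. This gives $\sigma=\{A_1,A_2,A_3\}$ with every $N_{A_l}\le N/2$.

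Write vectors in three blocks according to $\sigma$, and let
\[
Z=\{(a,b,c)\in V:\ (0,b,c)\in L,\ (a,0,c)\in L\}.
\]
For $U\subseteq L$, put $U^{(l)}=U\cap\ker\pi_{A_l}$. The kernel of the sum map
$U^{(1)}\oplus U^{(2)}\oplus U^{(3)}\to U$ consists of triples of the form
$((0,b,c),(a,0,c),(a,b,0))$, so it embeds in $Z$. Therefore
\[
\Delta_\sigma(U)=\frac12\Big(\sum_l\dim U^{(l)}-\dim U\Big)\le\frac12\dim Z,
\]
and $\delta\le\frac12\dim Z$ by Lemma~\ref{l:basic}(ii).

The vectors $(0,b,c)$ and $(a,0,c)$ are always $\omega$-orthogonal. They are
independent when at least two of $a,b,c$ are nonzero. Hence
\[
\mathbb E|Z|\le1+\sum_l4^{N_{A_l}}2^{-N}+4^N2^{1-2N}\le6.
\]
Outside an event of probability $6\cdot2^{-t}$ we have $\delta\le t/2$, and
then $\sigma_f$ gives $R_+\le(N/2+t/2)/(m-1)$. Thus $R_+\le\rho+t$. The two
exceptional events have total probability at most $2^{m+2-t}$. \qed

{\em Proof of Corollary~\ref{c:primitive}.} The upper bound is the term
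$\sigma_f$ of \eqref{e:Rplus}. In the basis of Lemma~\ref{l:pairs}(iii),
$H(X_i)\ge2S(i)$ by (F2) and (F3), and so $I_{\sigma_f}\ge2(\sum_iS(i)-E)$.
Take one pair of copies for each element of the group, and use the
corresponding translate of this basis. The entropy function of the combined
source is invariant under the group. Hence so is its finest minimizing
partition in \eqref{e:kappa}. By primitivity that partition is $\sigma_f$, and
Theorem~\ref{t:protocol} gives the matching lower bound. \qed

{\em Proof of Proposition~\ref{p:four}.} Example~\ref{ex:four} and
Theorem~\ref{t:protocol} give $D(\chi)\ge7/2$.

On $n$ copies, the labels $s,x,y$ range over $\{0,1\}^{2n}$ and $\Phi_s$ is a
product of $n$ Bell states. Consider a product vector
$v=a\otimes b\otimes c\otimes d$. Write $a=\sum_{x,y}a_{xy}\otimes\ket{x,y}$
and likewise for $b$. Let $c_x=(c_{sx})_s$ and $d_y=(d_{sy})_s$ collect the
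coefficients of $c$ and $d$. Since
$|\ip{a_{xy}\otimes b_{xy}}{\Phi_s}|\le2^{-n/2}\|a_{xy}\|\|b_{xy}\|$, two uses
of the Cauchy--Schwarz inequality give
\begin{align*}
|\ip v{\chi^{\otimes n}}|^2
&\le2^{-7n}\Big(\sum_{x,y}\|a_{xy}\|\|b_{xy}\|\|c_x\|\|d_y\|\Big)^2\\
&\le2^{-7n}\|c\|^2\|d\|^2\sum_{x,y}\|a_{xy}\|^2\|b_{xy}\|^2.
\end{align*}
Let $\tau_{12}$ be maximally mixed on the subspace, of dimension $2^{6n}$,
where parties $1$ and $2$ hold the same $(x,y)$. Let $\tau_3$ and $\tau_4$ be
maximally mixed, each in dimension $2^{4n}$. The last expression equals
$2^{7n}\bra v\tau_{12}\otimes\tau_3\otimes\tau_4\ket v$, so
Lemma~\ref{l:converse} gives $C(\chi)\le7/2$.

It remains to bound $R_+$. Measure $\chi$ in any basis that is a product
across $\sigma$. By the display in the proof of Theorem~\ref{t:main}, the
outcome law is at most $2^{\sum_AS(A)-E_\sigma}$ times the product of its
marginals. Hence $I_\sigma\le\sum_AS(A)-E_\sigma$. By Example~\ref{ex:four},
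every term of \eqref{e:Rplus} other than that of $\{12|3|4\}$ is at least
$11/3$. For that partition, let the part $\{1,2\}$ measure its first two
qubits in the Bell basis. The three parts then see $(s,x,y)$, $(s,x)$ and
$(s,y)$. This gives $I_\sigma=8$, so the term is at least $4$. \qed

\subsection{Proof of Theorem~\ref{t:cost}}

Part (iii) is Lemma~\ref{l:pairs}(i). Concavity of the logarithm gives
$-\bra\psi\log\tau\ket\psi\ge-\log\bra\psi\tau\ket\psi$, so $E_R\ge E_G$.
Lemma~\ref{l:overlap} gives $E_G(\psi^{\otimes n})\ge nE$.

By Lemma~\ref{l:pairs}(iii) and (F3), there is a local Pauli basis in which
\[
\ket\psi^{\otimes2}=2^{-d/2}\sum_{z\in\F_2^d}\theta(z)\bigotimes_i\ket{x_i(z)},
\qquad|\theta(z)|=1,\quad d\le2E,
\]
where $z\mapsto x(z)$ is linear and injective. The uniform mixture of these
$2^d$ basis vectors is fully separable, and it shows that
$E_R(\psi^{\otimes2})\le d$. Hence $d=2E$. Tensor powers of this mixture give
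the equalities in (i) for all even $n$.

To prepare $\psi^{\otimes2}$, start from $d$ GHZ states, that is, from
$2^{-d/2}\sum_z\ket z^{\otimes m}$. Party $1$ applies the phase $\theta(z)$.
Each party $i$ computes $x_i(z)$ into a new register, measures its copy of $z$
in the Hadamard basis, and broadcasts the outcome $e_i$. This leaves the
desired state with an extra phase $(-1)^{e\cdot z}$, where $e=\sum_ie_i$. As
$z\mapsto x(z)$ is linear and injective, there are vectors $g_i$ with
$e\cdot z=\sum_ig_i\cdot x_i(z)$ for all $z$. Each party removes its own term
of this phase.

Conversely, the density operator of $k$ GHZ states is at most $2^k\tau$, where
$\tau$ is the uniform mixture of the product vectors $\ket z^{\otimes m}$,
$z\in\{0,1\}^k$. An LOCC channel preserves this order and maps $\tau$ to a
fully separable state. By Lemma~\ref{l:overlap}, its output $\eta$ satisfies
$\bra{\psi^{\otimes n}}\eta\ket{\psi^{\otimes n}}\le2^{k-nE}$. This proves
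(ii). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BPRST} C.~H. Bennett, S.~Popescu, D.~Rohrlich, J.~A. Smolin, and
A.~V. Thapliyal, ``Exact and asymptotic measures of multipartite pure-state
entanglement,'' \emph{Phys. Rev. A}, vol.~63, 012307, 2000.

\bibitem{BFG} S.~Bravyi, D.~Fattal, and D.~Gottesman, ``GHZ extraction yield
for multipartite stabilizer states,'' \emph{J. Math. Phys.}, vol.~47, 062106,
2006.

\bibitem{Chan} C.~Chan, ``Linear perfect secret key agreement,'' in
\emph{Proc. IEEE Inf. Theory Workshop}, 2011.

\bibitem{CAEKL} C.~Chan, A.~Al-Bashabsheh, J.~B. Ebrahimi, T.~Kaced, and
T.~Liu, ``Multivariate mutual information inspired by secret-key
agreement,'' \emph{Proc. IEEE}, vol.~103, no.~10, 2015.

\bibitem{CZ} C.~Chan and L.~Zheng, ``Mutual dependence for secret key
agreement,'' in \emph{Proc. Conf. Inf. Sciences and Systems}, 2010.

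\bibitem{CJ} X.-Y. Chen and L.-Z. Jiang, ``The entanglement of some
non-two-colorable graph states,'' arXiv:0906.5130, 2009.

\bibitem{Christ} M.~Christ, ``The optimal constants in
H\"older--Brascamp--Lieb inequalities for discrete Abelian groups,''
arXiv:1307.8442, 2013.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple
terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.

\bibitem{DZ} S.~Dartois and G.~Z\'emor, ``The injective norm of CSS quantum
error-correcting codes,'' arXiv:2510.23736, 2025.

\bibitem{DD} J.~Dehaene and B.~De~Moor, ``Clifford group, stabilizer states,
and linear and quadratic operations over GF(2),'' \emph{Phys. Rev. A},
vol.~68, 042318, 2003.

\bibitem{FCYBC} D.~Fattal, T.~S. Cubitt, Y.~Yamamoto, S.~Bravyi, and I.~L.
Chuang, ``Entanglement in the stabilizer formalism,''
arXiv:quant-ph/0406168, 2004.

\bibitem{FR} M.~Fortin and C.~Reutenauer, ``Commutative/noncommutative rank
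of linear matrices and subspaces of matrices of low rank,'' \emph{S\'em.
Lothar. Combin.}, vol.~52, 2004.

\bibitem{GN} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver
Gaussian vector broadcast channel with private and common messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, 2014.

\bibitem{HMMOV} M.~Hayashi, D.~Markham, M.~Murao, M.~Owari, and S.~Virmani,
``Entanglement of multiparty-stabilizer, symmetric, and antisymmetric
states,'' \emph{Phys. Rev. A}, vol.~77, 012104, 2008.

\bibitem{IRT} M.~Ishihara, W.~Roga, and M.~Takeoka, ``Fundamental limits of
multipartite entanglement and common key distribution in quantum networks,''
arXiv:2611.38674, 2026.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, ``Constructive
non-commutative rank computation is in deterministic polynomial time,''
\emph{Comput. Complexity}, vol.~27, 2018.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network
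coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{MMV} D.~Markham, A.~Miyake, and S.~Virmani, ``Entanglement and local
information access for graph states,'' \emph{New J. Phys.}, vol.~9, 194, 2007.

\bibitem{Mon} A.~Montanaro, ``Learning stabilizer states by Bell sampling,''
arXiv:1707.04012, 2017.

\bibitem{SW1} F.~Salek and A.~Winter, ``Multi-user distillation of common
randomness and entanglement from quantum states,'' \emph{IEEE Trans. Inf.
Theory}, vol.~68, no.~2, 2022.

\bibitem{SW2} F.~Salek and A.~Winter, ``New protocols for conference key and
multipartite entanglement distillation,'' arXiv:2308.01134, 2023.

\bibitem{SE} S.~Shekhar and D.~Elkouss, ``An entanglement monotone for GHZ
distillation,'' arXiv:2611.37558, 2026.

\bibitem{SL} G.~Smith and D.~Leung, ``Typical entanglement of stabilizer
states,'' \emph{Phys. Rev. A}, vol.~74, 062314, 2006.

\bibitem{SVW} J.~A. Smolin, F.~Verstraete, and A.~Winter, ``Entanglement of
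assistance and multipartite state distillation,'' \emph{Phys. Rev. A},
vol.~72, 052317, 2005.

\bibitem{SSBE} A.~Sprintson, P.~Sadeghi, G.~Booker, and S.~El~Rouayheb, ``A
randomized algorithm and performance bounds for coded cooperative data
exchange,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010.

\bibitem{SME} A.~Streltsov, C.~Meignant, and J.~Eisert, ``Rates of
multipartite entanglement transformations,'' \emph{Phys. Rev. Lett.},
vol.~125, 080502, 2020.

\bibitem{Sun} H.~Sun, ``The capacity of conference key agreement over GHZ
networks,'' arXiv:2611.32886, 2026.

\bibitem{TW2} H.~Tyagi and S.~Watanabe, ``Converses for secret key agreement
and secure computing,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.

\bibitem{TW} H.~Tyagi and S.~Watanabe, ``Universal multiparty data exchange
and secret key agreement,'' arXiv:1605.01033, 2016.

\bibitem{VC} P.~Vrana and M.~Christandl, ``Distillation of
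Greenberger--Horne--Zeilinger states by combinatorial methods,'' \emph{IEEE
Trans. Inf. Theory}, vol.~65, no.~9, 2019.

\bibitem{ZCH} H.~Zhu, L.~Chen, and M.~Hayashi, ``Additivity and
non-additivity of multipartite entanglement measures,'' \emph{New J. Phys.},
vol.~12, 083002, 2010.

\end{thebibliography}

\end{document}
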